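\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
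\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}

\title[Schmidt's theorem on rank one flag varieties]{Schmidt's counting theorem for the Riemannian distance on all rank one flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the rational approximations to almost every real point of a flag variety of rank one over $\Q$, for the Riemannian distance and an arbitrary non-increasing approximation function, with a power-saving error term. The unipotent radical of the parabolic subgroup need not be abelian. We also show that the counting law fails on every flag variety of higher rank. The proof combines mixing and geometry of numbers with the holonomy of the K\"ahler--Einstein metric.
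\end{abstract}

\maketitle

\section{Introduction}

For a non-increasing function $\psi$, Khintchine~\cite{Kh} showed that the convergence or divergence of $\sum\psi(q)$ decides whether a typical real number $x$ admits finitely or infinitely many integer solutions of $|qx-p|<\psi(q)$. Schmidt~\cite{Sch} proved that, in the divergent case, the number of solutions with $q<T$ is almost surely asymptotic to its mean value.

Pfitscher~\cite{Pf24} obtained such a formula for the Riemannian distance on a flag variety $\bG/\bP$ of rank one, under two hypotheses: the unipotent radical of $\bP$ is abelian, and $\psi$ is comparable to a power function. In this paper we remove both hypotheses. We then show that the condition on the rank is necessary.

\subsection{Main results}
Let $\bG$ be a connected semisimple $\Q$-group, $\bP$ a proper parabolic $\Q$-subgroup with unipotent radical $\bU$, and $\bX=\bG/\bP$. Ordinary letters denote real points. Put $d=\dim X$ and $\ku=\operatorname{Lie}U$. The \emph{rank} of $\bX$ is the rank of the group $X^*(\bP)_\Q$ of $\Q$-characters. It equals one exactly when $\bP$ is maximal.

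Fix a maximal compact subgroup $K\subseteq G$ and a $K$-invariant Riemannian distance $d(\cdot,\cdot)$ on $X$. Let $\sigma$ be the $K$-invariant probability measure, and $B(r)$ the open ball of radius $r$ about the base point $x_0$. Let $V_\chi$ be an irreducible $\Q$-representation generated by a rational line with stabilizer $\bP$, on which $\bP$ acts by the character $\chi$. Choose a rational lattice $V_\chi(\Z)$ and a $K$-invariant Euclidean norm on $V_\chi$. The height $H(v)$ of $v\in\bX(\Q)\subseteq\mathbb{P}(V_\chi)$ is the norm of a primitive vector $\hat v$ on the line $v$. We scale the norm so that $H\geq1$. For $\psi:(0,\infty)\to(0,\infty)$, set
\[
\cN_\psi(x,T)=\#\{v\in\bX(\Q): d(x,v)<\psi(H(v)),\ H(v)<T\}.
\]
When $\bP$ is maximal, define $\beta>0$ and $\Psi$ by
\[
|\det(\Ad(p)|_{\ku})|=|\chi(p)|^{\beta d}\quad(p\in P),
\qquad
\Psi(T)=\int_1^T\sigma\big(B(\psi(y))\big)\,y^{\beta d}\,\frac{\mathrm{d}y}{y}.
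\]

\begin{thmx}[Counting in rank one]\label{thm:A}
Let $\bP$ be any maximal parabolic $\Q$-subgroup of $\bG$. There are constants $\varkappa,\varepsilon>0$ such that the following holds for every non-increasing $\psi:(0,\infty)\to(0,\infty)$.
\begin{enumerate}
\item Uniformly in $\psi$ and $T\geq1$,
\[
\int_X|\cN_\psi(x,T)-\varkappa\Psi(T)|\dd\sigma(x)\lesssim1+\Psi(T)^{1-\varepsilon}.
\]
\item If $\Psi$ is unbounded, then for almost every $x\in X$, as $T\to\infty$,
\[
\cN_\psi(x,T)=\varkappa\,\Psi(T)\big(1+O_{x,\psi}(\Psi(T)^{-\varepsilon})\big).
\]
\item If $\Psi$ is bounded, then $\cN_\psi(x,T)$ is bounded in $T$ for almost every $x\in X$.
\end{enumerate}
\end{thmx}

\begin{remark}
For small $r$ we have $\sigma(B(r))=c_Xr^d(1+O(r^2))$. So $\Psi$ is unbounded exactly when $\int_1^\infty\psi(y)^dy^{\beta d-1}\dd y$ diverges, and $\beta$ is the almost sure Diophantine exponent for the Riemannian distance. If $\bU$ is abelian, $\beta$ is the exponent $\beta_\chi$ of \cite{Pf24}, and we recover Theorems A and B of that paper. The constant $\varkappa$ is the one in the mean value formula \eqref{eq:mean}. Our $\varepsilon$ is small: we do not reach the essentially square-root error that Schmidt obtained on the real line.
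\end{remark}

By (1) and (2), in rank one the counting function is almost surely asymptotic to its mean whenever the mean is unbounded. This property characterizes rank one.

\begin{thmx}[Failure in higher rank]\label{thm:B}
Suppose that $\bX$ has rank at least two. Let $\psi(y)=y^{-\tau}$, where $\tau>0$ is any exponent for which $\overline{\cN}(T)=\int_X\cN_\psi(x,T)\dd\sigma(x)$ is unbounded; every small $\tau$ has this property. Then
\[
\int_X\liminf_{T\to\infty}\frac{\cN_\psi(x,T)}{\overline{\cN}(T)}\dd\sigma(x)<1.
\]
\end{thmx}

\subsection{Context and applications}
For abelian $\bU$, Pfitscher \cite{Pf24} treated $\psi(y)\asymp y^{-\tau}$, $0<\tau<\beta$, with an error term, and $\psi(y)=cy^{-\beta}$ without one. He supplied the missing error term in \cite[Theorem E]{Pf25}. General monotone functions were handled by Kelmer and Yu \cite{KY23} on spheres of most dimensions, using second moments on the light cone (see also \cite{KY26}). Pfitscher and Yu \cite{PY} recently handled them on Grassmannians; their theorem also covers approximation by subspaces of another dimension, which we do not consider. In all these results the unipotent radical is abelian.

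For non-abelian $\bU$, the Khintchine theorem of de Saxc\'e \cite{Sa} and the local distribution theorems of Huang and de Saxc\'e \cite{HS} use the Carnot--Carath\'eodory distance. That distance is not equivalent to the Riemannian one and has a different exponent. To our knowledge, even the Khintchine dichotomy contained in Theorem~\ref{thm:A} is new when $\bX(\C)$ is not a Hermitian symmetric space. A first instance of the higher rank phenomenon in Theorem~\ref{thm:B} is the exceptional quadric $\mathbb{P}^1\times\mathbb{P}^1$ of Fishman, Kleinbock, Merrill and Simmons \cite{FKMS}.

Theorem~\ref{thm:A} applies, for all monotone $\psi$, to every isotropic quadric of rank one. Here are two families with non-abelian $\bU$, stated at the critical exponent.

\begin{thm}\label{thm:examples}
Let $c>0$. In each case below there are $\varkappa',\varepsilon>0$, independent of $c$, such that for almost every $x$ the number of solutions is $\varkappa'c^d\log T+O_{x,c}((\log T)^{1-\varepsilon})$.
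\begin{enumerate}
\item Let $1<\ell<n$ and $d=\ell(4n-3\ell+1)/2$. For an isotropic $\ell$-plane $x$ in the standard symplectic space $\R^{2n}$, count the rational isotropic $\ell$-planes $v$ of Pl\"ucker height $H(v)<T$ with $d(x,v)<c\,H(v)^{-(2n-\ell+1)/d}$.
\item Let $n\geq2$ and $d=2n-1$. For $x$ on the round unit sphere of $\C^n$, count the points $p/q$ of the sphere, with $(p,q)\in\Z[i]^n\times\Z[i]$ primitive, such that $|q|<T$ and $d(x,p/q)<c\,|q|^{-2n/(2n-1)}$.
\end{enumerate}
\end{thm}

\subsection{Method}
When $\bU$ is abelian, a diagonal element blows a small ball up to a set of bounded shape. The proofs in \cite{Pf24,Pf25,PY} rest on this. In general the diagonal group dilates the layers of the tangent space at different rates, and the ball becomes long and thin. We replace the rescaling by two arguments.

The first shows that rational points of height less than $T$ rarely cluster at the critical scale $T^{-\beta}$. We sort pairs $(v,v')$ by their relative position. Pairs in general position are no more numerous than expected. For any other pair, the nilradicals of the two stabilizers meet in a non-zero rational subspace, and an adelic integral bounds the number of pairs in terms of the height of this subspace. If that height is small, the cotangent lattice at $v$ has a short vector close to a fixed hypersurface. Quantitative non-divergence shows that this is rare unless the cotangent bundle has an unexpected parallel tensor. By Berger's holonomy theorem, such a tensor forces $\bX(\C)$ to be Hermitian symmetric, and in that case we separate the points directly. The use of tangent lattices is in the spirit of Peyre's freeness \cite{Pe18}, studied for Grassmannians in \cite{BHW}.

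The second argument provides independence. A Riemannian ball is almost invariant under a conjugated neighborhood of the identity in a copy of $\SL_2(\R)$ built from the extreme layers of $\kg$. Mixing for this subgroup is enough.

Two steps follow earlier work. The passage from $G/\Gamma$ to $X$ by thickening along $P$ comes from \cite{KY23}. The scheme of approximating by a staircase, truncating, and treating large and small steps separately follows B\'enard--He--Zhang \cite{BHZ} and \cite{PY}.

\subsection{Notation and conventions}
We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Unless indicated, implied constants and the positive constants $c,C,\eta$ depend only on the fixed data. They may change between statements, and always $\eta<1$. We put $t_+=\max(t,0)$ and write $\lambda_1$ for the first minimum of a lattice. For $g\in G$, $\|g\|$ is the larger of the operator norms of $g^{\pm1}$ in a fixed faithful representation.

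\section{Notation and preliminary results}

\subsection{Flag variety and standing assumptions}
Until the end of Section~\ref{sec:mixing}, $\bP$ is maximal. As in \cite[\S2.1]{Pf24}, we may take $\bG$ simply connected and almost $\Q$-simple. It is then the restriction of scalars of an absolutely almost simple group over a number field $F$. Accordingly $\bX=\operatorname{Res}_{F/\Q}\bX_1$, and $\bP$ acts $F$-linearly on $\ku$. The group $G$ is connected and has no compact factor.

We rescale the metric so that $\operatorname{diam}X<1$. Then $\sigma(B(r))\asymp r^d$ for $r\leq1$, and the Bishop--Gromov inequality gives
\begin{equation}\label{eq:BG}
\sigma(B((1+\delta)r))\leq(1+C\delta)\,\sigma(B(r))\qquad(r>0,\ 0<\delta\leq1).
\end{equation}

Let $h$ be the derivative of a $\Q$-cocharacter defining $\bP$. The eigenspaces of $\ad h$ give a grading
\[
\kg=\bigoplus_{|i|\leq s}\kg_i,\qquad \kp=\bigoplus_{i\geq0}\kg_i,\qquad\ku=\bigoplus_{i>0}\kg_i,\qquad\ku^-=\bigoplus_{i<0}\kg_i,
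\]
with $\kg_s\neq0$. Let $w=d^{-1}\operatorname{tr}(\ad h|_\ku)$ be the mean weight. Let $a_y\in\exp(\R h)$ be the element with $\chi(a_y)=y$. In any representation, $a_y$ multiplies an $h$-eigenvector of eigenvalue $i$ by $y^{\beta i/w}$. Write $\{p\in P:|\chi(p)|=1\}=M\ltimes U$, with $M$ centralizing $h$.

For $x\in X$, let $\kp_x$ be the Lie algebra of the stabilizer and $\ku_x$ its nilradical. The Killing form identifies $\ku_x=\kp_x^\perp$ with the cotangent space $(\kg/\kp_x)^*$.

Let $\Gamma\subseteq\bG(\Q)$ and $K_p\subseteq\bG(\Q_p)$ be the stabilizers of $V_\chi(\Z)$ and $V_\chi(\Z)\otimes\Z_p$. Let $\mu$ be the invariant probability measure on $\Omega=G/\Gamma$. In each $\Q$-representation of $\bG$ that we use, we fix a $K$-invariant Euclidean norm and a lattice whose completions are stable under the $K_p$. For a rational subspace $W\subseteq\kg$, let $\Ht_g(W)$ be the covolume of $\Ad(g)(W\cap\kg_\Z)$.

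\subsection{The cone and the mean value formula}
Let $\cV$ be the punctured cone over $X$ in $V_\chi$, taken modulo $\pm1$. We identify it with $X\times(0,\infty)$ by $\xi\mapsto([\xi],\|\xi\|)$.

By \cite[Proposition 15.6]{Bo69}, $\bX(\Q)$ is a finite disjoint union of orbits $\Gamma g_ix_0$ with $g_i\in\bG(\Q)$. Put $\Gamma_i=g_i^{-1}\Gamma g_i$. The group $(\Gamma_i\cap M)(\Gamma_i\cap U)$ is a lattice in $MU$ and has finite index in $\Gamma_i\cap P$. Choose a bounded fundamental domain for $\Gamma_i\cap U$ in $U$, and a fundamental domain for $\Gamma_i\cap M$ in $M$ contained in finitely many translates of a Siegel set. Let $\Prob_i$ be normalized Haar measure on their product. Integration over a Siegel set (compare \cite[\S2.9]{Pf24}) gives
\begin{equation}\label{eq:cusp}
\Prob_i(\|m\|>R)\lesssim R^{-c}.
\end{equation}

Let $\varphi\geq0$ be a Borel function on $G\times\bX(\Q)$ with $\varphi(g\gamma,v)=\varphi(g,\gamma v)$ for $\gamma\in\Gamma$. Unfolding each orbit, and using $G=KP$, we get
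\begin{equation}\label{eq:unfold}
\int_\Omega\sum_v\varphi(g,v)\dd\mu=\sum_ic_i\int_K\int_0^\infty\!\!\int\varphi(ka_ymug_i^{-1},g_ix_0)\dd\!\Prob_i(m,u)\,y^{\beta d}\frac{\mathrm{d}y}{y}\dd k
\end{equation}
with $c_i>0$. For $(g,v)=(ka_ymug_i^{-1},g_ix_0)$ we have
\[
g\hat v=(kx_0,t_iy),\qquad\Ad(g)(\ku_v\cap\kg_\Z)=\Ad(ka_ymu)\Lambda_i,
\]
for a fixed $t_i>0$ and a fixed rational lattice $\Lambda_i\subseteq\ku$. Every pair $(g,v)$ has this form modulo $\Gamma$, so
\begin{equation}\label{eq:covol}
\Ht_g(\ku_v)\asymp\|g\hat v\|^{\beta d}.
\end{equation}

The Siegel transform of a function $f$ on $\cV$ is $\widehat f(g\Gamma)=\sum_vf(g\hat v)$. With $\varkappa=\sum_ic_it_i^{-\beta d}$, formula \eqref{eq:unfold} gives
\begin{equation}\label{eq:mean}
\int_\Omega\widehat f\dd\mu=\int_\cV f\dd\!\vol,\qquad\mathrm{d}\!\vol(x,y)=\varkappa\dd\sigma(x)\,y^{\beta d}\frac{\mathrm{d}y}{y}.
\end{equation}
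In particular $\vol$ is $G$-invariant and $\|\widehat f\|_1\leq\|f\|_1$. For $0<r\leq1$ and $T\geq0$, define
\[
\cB(r,T)=B(r)\times(0,T),\qquad S_{r,T}=\widehat{\one}_{\cB(r,T)},\qquad V(r,T)=\vol\cB(r,T)\asymp(rT^\beta)^d.
\]
Integrating $S_{1,2T}$ over a small neighborhood of the identity shows that
\begin{equation}\label{eq:upper}
\#\{v:H(v)<T\}\lesssim T^{\beta d}\qquad(T>0).
\end{equation}

\subsection{Mixing}
Fix a non-zero rational $Z_+\in\kg_s$. The graded Jacobson--Morozov theorem completes it to an $\mathfrak{sl}_2$-triple with $Z_0\in\kg_0$ and $Z_-\in\kg_{-s}$. We let $\SL_2(\R)$ act on $\Omega$ and $\cV$ through the resulting homomorphism to $G$, which is non-trivial in every simple factor.

Since $\Gamma$ is a congruence subgroup, the matrix coefficients of $K$-finite mean zero vectors of $L^2(\Omega)$ decay polynomially in the norm along this subgroup \cite[\S3.4]{KM99}, \cite[\S4]{EMMV}. They therefore lie in $L^p(\SL_2(\R))$ for a fixed $p<\infty$. By \cite{CHH}, polynomial decay then holds for all mean zero vectors that are smooth for $\SL_2(\R)$, in terms of Sobolev norms along $\SL_2(\R)$ alone. Let $\omega_\delta$ be a standard smooth probability density supported in the $\delta$-ball of $\SL_2(\R)$. We obtain $c\in(0,1)$ and $D>0$ such that
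\begin{equation}\label{eq:mixing}
|\langle q\cdot(\omega_\delta*\phi_1),\,\omega_\delta*\phi_2\rangle|\lesssim\delta^{-D}\|q\|^{-c}\|\phi_1\|_2\|\phi_2\|_2
\end{equation}
for all $q\in\SL_2(\R)$, $0<\delta\leq1$, and all $\phi_1,\phi_2\in L^2(\Omega)$ of mean zero.

\section{Diophantine approximation and counting lattice points}

Put $\cE_\psi(T)=\{(x,y)\in\cV:d(x_0,x)<\psi(y),\ y<T\}$. Then
\[
\vol\cE_\psi(T)=\varkappa\Psi(T)+O(1),\qquad\cN_\psi(kx_0,T)=\widehat{\one}_{\cE_\psi(T)}(k^{-1}\Gamma)\quad(k\in K).
\]
Theorem~\ref{thm:A} follows from the next statement, proved in Sections~\ref{sec:lattices}--\ref{sec:mixing}.

\begin{proposition}\label{prop:counting}
There is $\eta>0$ such that, uniformly over non-increasing $\psi$ and $T>0$,
\[
\|\widehat{\one}_{\cE_\psi(T)}-V\|_{L^1(\Omega)}\lesssim V^{1-\eta},\qquad\text{where }V=\vol\cE_\psi(T).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
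Let $\delta>0$ be small and let $p\in P$ lie within $\delta$ of the identity. Then $p$ fixes $x_0$, and it distorts distances on $X$ and norms on $V_\chi$ by a factor at most $\lambda=1+C\delta$. Put $\psi^\pm(y)=\lambda^{\pm1}\psi(\lambda^{\mp1}y)$ and $\cE^\pm=\cE_{\psi^\pm}(\lambda^{\pm1}T)$. Since $\psi$ is non-increasing,
\[
\cE^-\subseteq p\,\cE_\psi(T)\subseteq\cE^+,
\]
and $\vol\cE^\pm=(1+O(\delta))V$ by \eqref{eq:BG}. Hence
\[
|\cN_\psi(kx_0,T)-V|\leq\sum_\pm|\widehat{\one}_{\cE^\pm}(pk^{-1}\Gamma)-\vol\cE^\pm|+O(\delta V).
\]
Average over $k\in K$, and over $p$ for left Haar measure. The product of these measures maps to Haar measure on $G$, and $pk^{-1}$ stays in a fixed compact set. So Proposition~\ref{prop:counting} gives
\[
\int_X|\cN_\psi(x,T)-V|\dd\sigma\lesssim\delta^{-\dim P}V^{1-\eta}+\delta V.
\]
Taking $\delta\asymp(1+V)^{-\varepsilon_0}$ with $\varepsilon_0=\eta/(1+\dim P)$ proves (1) with exponent $\varepsilon_0$. Part (3) follows by monotone convergence.

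For (2), choose $T_n$ with $\Psi(T_n)=n^{4/\varepsilon_0}$. By (1), the set where
\[
|\cN_\psi(x,T_n)-\varkappa\Psi(T_n)|>\Psi(T_n)^{1-\varepsilon_0/2}
\]
has measure $O(n^{-2})$. Almost every $x$ lies in only finitely many of these sets. Both $\cN_\psi(x,\cdot)$ and $\Psi$ are non-decreasing, and $\Psi(T_{n+1})-\Psi(T_n)\lesssim\Psi(T_n)^{1-\varepsilon_0/4}$. This proves (2) with $\varepsilon=\varepsilon_0/4$.
\end{proof}

\section{Holonomy and cotangent lattices}\label{sec:lattices}

\subsection{Invariant tensors}
We have $\bX(\C)=\prod_\iota X_\iota$ and $\ku_\C=\bigoplus_\iota\ku_\iota$, where $\iota$ runs over the embeddings $F\to\C$. The complex flag varieties $X_\iota$ have the same marked Dynkin diagram, so they are isomorphic. We call $\bX$ \emph{symmetric} if they are biholomorphic to a Hermitian symmetric space. This holds when $\bU$ is abelian, and in a few other cases, such as $\mathbb{P}^{2n-1}$ under $\mathrm{Sp}_{2n}$.

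Put $\mathsf{R}=\prod_\iota\GL(\ku_\iota)$ and $\mathsf{S}=\prod_\iota\SL(\ku_\iota)$. The group $\bP$ acts on $\ku_\C$ through $\mathsf{R}$.

\begin{lemma}\label{lem:holonomy}
Let $\xi\in\ku_\C^{\otimes n}$ be a non-zero $\bU$-invariant vector with $h\xi=i\xi$. Then $i\geq nw$. If $i=nw$ and $\bX$ is not symmetric, then $\xi$ is fixed by $\mathsf{S}$.
\end{lemma}

\begin{proof}
For a character $\theta$ of $\bP$ over $\overline\Q$, let $\deg\theta$ be the degree of the homogeneous line bundle with fiber $\theta$, relative to the anticanonical class. The linear forms $\theta\mapsto\deg\theta$ and $\theta\mapsto\theta(h)$ are Galois invariant. The space of invariant forms has dimension $\operatorname{rank}X^*(\bP)_\Q=1$, so they are proportional. The character $\det\ku$ gives the canonical bundle, which has negative degree. Hence $\deg\theta=-c\,\theta(h)$ with $c>0$.

Let $E$ be the space of all $\bU$-invariant vectors of eigenvalue $i$ in $\ku_\C^{\otimes n}$. It is a $\bP$-submodule. It therefore defines a holomorphic subbundle of slope $-ci$ in the bundle $(T^*\bX)^{\otimes n}$, which has slope $-cnw$.

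Each $X_\iota$ carries a K\"ahler--Einstein metric with Einstein constant one \cite[Chapter 8]{Be}. For the product metric, $(T^*\bX)^{\otimes n}$ is Hermitian--Einstein. A holomorphic subbundle of a Hermitian--Einstein bundle has slope at most that of the bundle, and it is parallel in case of equality \cite[Chapter V, \S8]{Ko}. Thus $i\geq nw$, and if $i=nw$ then $E$ is stable under the holonomy group.

Each $X_\iota$ is simply connected and de Rham irreducible. Indeed, a splitting into two K\"ahler factors would be preserved by the connected simple group acting on $X_\iota$. It would give two proper parabolic subalgebras containing $\kp_\iota$ with sum $\kg_\iota$. This is impossible, as both miss the lowest root.

By Berger's theorem \cite[10.92]{Be}, an irreducible simply connected K\"ahler manifold that is neither locally symmetric nor Ricci flat has the full unitary group as holonomy. So if $\bX$ is not symmetric and $i=nw$, then $E$ is stable under $\mathsf{R}$. The kernel of this action is a normal subgroup containing $\Ad\bU$. Since $\bU$ is not abelian, this kernel contains a non-trivial unipotent element of each factor $\GL(\ku_\iota)$. It therefore contains $\mathsf{S}$.
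\end{proof}

\subsection{Short vectors}
We use quantitative non-divergence in the following form.

\begin{lemma}\label{lem:KM}
Let $E$ be a $\Q$-representation of $\bU$, and $\Lambda\subseteq E(\Q)$ a lattice stable under a lattice $\Gamma_U$ of $U$. Give $E(\R)$ any Euclidean norm. Suppose that $\Lambda\cap E'$ has covolume at least $\rho^{\dim E'}$ for every non-zero $U$-invariant rational subspace $E'$. Then the set of $u\in U/\Gamma_U$ with $\lambda_1(u\Lambda)<\delta\rho$ has Haar probability $O(\delta^\alpha)$. The exponent $\alpha>0$ and the implied constant do not depend on the norm, on $\rho$ or on $\delta$.
\end{lemma}

\begin{proof}
The sets $U_R=a_R\exp(\{Y\in\ku:\|Y\|<1\})a_R^{-1}$ exhaust $U$ as $R\to\infty$. They form a F{\o}lner family, so they equidistribute in $U/\Gamma_U$.

Only finitely many primitive sublattices $\Lambda'$ have covolume less than $\rho^{\operatorname{rank}\Lambda'}$. None of them spans an invariant subspace. For each of them, the Pl\"ucker vector of $u\Lambda'$ is thus a non-constant polynomial in $u$, hence unbounded. So for large $R$, every primitive $\Lambda'$ has covolume at least $\rho^{\operatorname{rank}\Lambda'}$ somewhere on $U_R$. The squared covolumes are polynomials of bounded degree. Under these two conditions, \cite[Theorem 5.2]{KM98}, applied to $u\mapsto\rho^{-1}u$, bounds the proportion of $u\in U_R$ with $\lambda_1(u\Lambda)<\delta\rho$ by $O(\delta^\alpha)$. Let $R\to\infty$.
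\end{proof}

Fix an index $i$ and a rational lattice $\Lambda\subseteq\ku$ stable under $\Gamma_i\cap U$. Write $\Prob=\Prob_i$, and consider the random lattice of constant covolume
\[
\Lambda(y)=y^{-\beta}\Ad(a_ymu)\Lambda.
\]

\begin{lemma}\label{lem:short}
There is $\eta>0$ such that the following holds for $y\geq1$.
\begin{enumerate}
\item For all $\delta>0$, $\Prob(\lambda_1(\Lambda(y))<\delta)\lesssim\delta^\eta$.
\item Suppose that $\bX$ is not symmetric. Fix a non-zero homogeneous polynomial $f$ of degree $e\geq1$ on some $\ku_\iota$. Then, with constants depending on $f$,
\[
\Prob\big(\exists Z\in\Lambda(y):\ 0<\|Z\|\leq y^\eta,\ |f(Z_\iota)|\leq y^{-\beta/2}\big)\lesssim y^{-\eta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $e=1$ in case (1). Let $E=\Sym_F^e\ku$, regarded as a vector space over $\Q$, so that $E_\C=\bigoplus_\iota\Sym^e\ku_\iota$. Let $\Lambda_E$ be a $(\Gamma_i\cap U)$-stable lattice containing $Z^e$ for every $Z\in\Lambda$. Let $b$ be the operator $y^{-\beta e}a_ym$ on $E$.

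Let $E'\subseteq E$ be a $U$-invariant rational subspace of dimension $j\geq1$. The Pl\"ucker vector $\xi$ of $\Lambda_E\cap E'$ is $U$-invariant. It lies in $\bigwedge^jE_\C$, which is an $\mathsf{R}$-submodule of $\ku_\C^{\otimes ej}$. Decompose $\xi=\sum_l\xi_l$ according to the eigenvalues $l\in\Z$ of $h$. Each $\xi_l$ is $U$-invariant and has bounded denominators. Since $m$ preserves the eigenspaces,
\begin{equation}\label{eq:plucker}
\|b\xi\|\gtrsim\|m\|^{-C}y^{\beta(l-ejw)/w}\qquad\text{whenever }\xi_l\neq0.
\end{equation}
By Lemma~\ref{lem:holonomy}, $l-ejw$ is a non-negative element of $d^{-1}\Z$.

For (1), apply Lemma~\ref{lem:KM} with the norm $\|b\,\cdot\|$ and $\rho\asymp\|m\|^{-C}$. For fixed $m$ the probability is $O((\delta\|m\|^C)^\alpha)$. Use this when $\|m\|\leq\delta^{-1/(2C)}$, and use \eqref{eq:cusp} otherwise.

For (2), regard $f$ as a non-zero linear form on $E_\C$, and use the norm
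\[
\|z\|_*^2=\|bz\|^2+y^\beta|f(bz)|^2.
\]
If $\xi_l\neq0$ for some $l>ejw$, then $\|\xi\|_*\gtrsim\|m\|^{-C}y^{\beta/(dw)}$ by \eqref{eq:plucker}. Otherwise Lemma~\ref{lem:holonomy} shows that $E'_\C$ is stable under $\mathsf{S}$. The modules $\Sym^e\ku_\iota$ are irreducible and pairwise non-isomorphic, and the Galois group permutes them transitively. Hence $E'=E$. The term involving $f$ then gives $\|\xi\|_*\gtrsim y^{\beta/2}\|b\xi\|\gtrsim\|m\|^{-C}y^{\beta/2}$.

So there are $c_1,c_2>0$ such that Lemma~\ref{lem:KM} applies with $\rho\asymp y^{c_2}$ whenever $\|m\|\leq y^{c_1}$. A vector $Z$ as in (2) gives the non-zero vector $b^{-1}Z^e\in u\Lambda_E$, with $\|b^{-1}Z^e\|_*\lesssim y^{e\eta}$. The probability is therefore $O(y^{\alpha(e\eta-c_2)}+y^{-cc_1})$. This is $O(y^{-\eta})$ for small $\eta$.
\end{proof}

We shall apply part (2) to the following polynomial.

\begin{lemma}\label{lem:richardson}
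Fix $\iota$. There is a non-zero homogeneous polynomial $f$ of degree $e\geq1$ on $\ku_\iota$ with the following property. If $x\in X$ and $x_0$ have different images in $X_\iota$, then
\[
|f(Z_\iota)|\lesssim d(x_0,x)\,\|Z\|^e\qquad\text{for all }Z\in\ku\cap\ku_x.
\]
\end{lemma}

\begin{proof}
For $Z\in\ku_\iota$, consider the linear map $\ku_\iota^-\to\kg_\iota/\ku_\iota$, $Y\mapsto[Y,Z]$. By Richardson's theorem \cite{Ri}, some $Z$ satisfies $[\kp_\iota,Z]=\ku_\iota$. For this $Z$ the map is injective: if $[Y,Z]\in\ku_\iota=\kp_\iota^\perp$, then $Y\in[\kp_\iota,Z]^\perp=\kp_\iota$, so $Y=0$. Let $f$ be a maximal minor that does not vanish identically. Its degree is $e=\dim\ku_\iota$.

We may assume that $x=\exp(Y)x_0$ with $Y\in\ku^-$ small and $\|Y\|\asymp d(x_0,x)$. By hypothesis $Y_\iota\neq0$. Since $\exp(-\ad Y_\iota)Z_\iota\in\ku_\iota$, the class of $[Y_\iota,Z_\iota]$ modulo $\ku_\iota$ has norm $O(\|Y_\iota\|^2\|Z\|)$. So the least singular value of our map is $O(\|Y\|\|Z\|)$. The others are $O(\|Z\|)$, and the bound on the minor follows.
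\end{proof}

\section{Clusters of rational points}\label{sec:clusters}

The goal of this section is the following uniform integrability estimate at the critical scale.

\begin{proposition}\label{prop:clusters}
There is $\eta>0$ such that, for all $T,N\geq1$ and $r=T^{-\beta}$,
\[
\int_\Omega(S_{r,T}-N)_+\dd\mu\lesssim N^{-\eta}+T^{-\eta}.
\]
\end{proposition}

Since $S_{r,T}$ has mean $\asymp1$, we may assume that $T$ and $N$ are large.

\subsection{The symmetric case}
Suppose that $\bX$ is symmetric. Let $\kg'$ be the Lie algebra of global algebraic vector fields on $\bX$, which is a $\Q$-representation of $\bG$. We scale its lattice $\kg'_\Z$ so that it is closed under brackets. Let $\kp'_x$ be the subalgebra of fields vanishing at $x$, and $\ku'_x$ its nilradical. Since $\bX(\C)$ is Hermitian symmetric, $\kg'$ is semisimple and $\kp'_x$ is parabolic with $\ku'_x$ abelian (see \cite{De}). Thus $\kp'_x$ comes from a grading in degrees $-1,0,1$, and
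\[
[\kg',\ku'_x]\subseteq\kp'_x,\qquad[\kp'_x,\ku'_x]\subseteq\ku'_x.
\]
Moreover,
\begin{equation}\label{eq:brackets}
[\ku'_x,[\ku'_x,Z]]=0\ \Rightarrow\ Z\in\kp'_x,\qquad[\ku'_x,Z]=0\ \Rightarrow\ Z\in\ku'_x.
\end{equation}
The first implication follows from the graded Jacobson--Morozov theorem. The second holds because the degree zero part acts faithfully on $\ku'_x$.

As a $\bP$-module over $\Q$, $\ku'_{x_0}$ is the cotangent space, so it is isomorphic to $\ku$. Hence \eqref{eq:covol} and Lemma~\ref{lem:short}(1) apply to the lattices $\Lambda_{g,v}=g(\ku'_v\cap\kg'_\Z)$.

Let $0<\delta<1$. Call a point $v$ with $g\hat v\in\cB(r,T)$ \emph{good} if $\lambda_1(\Lambda_{g,v})\geq\delta/r$. By \eqref{eq:unfold} and Lemma~\ref{lem:short}(1), the mean number of the other points is
\begin{equation}\label{eq:badsym}
\lesssim r^d\Big(1+\int_1^{CT}\big(\delta(T/y)^\beta\big)^\eta y^{\beta d}\frac{\mathrm{d}y}{y}\Big)\lesssim T^{-\beta d}+\delta^\eta.
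\end{equation}

For good $v$, the lattice $\Lambda_{g,v}$ has covolume $O(r^{-d})$. By Minkowski's second theorem, $\ku'_{gv}$ is spanned by lattice vectors of norm $O(\delta^{-d}/r)$. Let $v,v'$ be good and put $t=d(gv,gv')$. Take such vectors $Z_1,Z_2\in\Lambda_{g,v}$ and $Z\in\Lambda_{g,v'}$. We can write $Z=\exp(\ad Y)Z'$ with $Z'\in\ku'_{gv}$ and $\|Y\|\lesssim t$. So $Z$ lies within $O(t\|Z\|)$ of $\ku'_{gv}$ and within $O(t^2\|Z\|)$ of $\kp'_{gv}$. Therefore
\[
\|[Z_1,[Z_2,Z]]\|\lesssim t^2\delta^{-3d}r^{-3},\qquad\|[Z_1,Z]\|\lesssim t\,\delta^{-2d}r^{-2}.
\]
Suppose that $t<c\delta^{2d+1}r$ with $c$ small. Then both norms are less than $\delta/r$. The first bracket lies in $\Lambda_{g,v}$, so it vanishes, and $Z\in\kp'_{gv}$ by \eqref{eq:brackets}. Now the second bracket lies in $\Lambda_{g,v}$ and vanishes too, so $Z\in\ku'_{gv}$. Thus $\ku'_{gv'}=\ku'_{gv}$ and $v=v'$.

The good points are therefore $c\delta^{2d+1}r$-separated in $B(r)$, and there are at most $C\delta^{-d(2d+1)}$ of them. Choose $\delta$ so that this number equals $N$. Proposition~\ref{prop:clusters} then follows from \eqref{eq:badsym}.

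\subsection{Counting pairs}
By the Bruhat decomposition, $\bG(\Q)$ has finitely many orbits on $\bX(\Q)^2$. Fix one of them. The dimension $j$ of $\ku_v\cap\ku_{v'}$ is constant on it. Let $\Pi(g)$ be the set of pairs $(v,v')$ in this orbit with $g\hat v,g\hat v'\in\cB(r,T)$. For a constant $C_0$, let $\Omega_T$ be the image in $\Omega$ of $\{g:\|g\|\leq T^{C_0}\}$.

\begin{lemma}\label{lem:pairs}
Let $T\geq2$ and $r=T^{-\beta}$.
\begin{enumerate}
\item For every $\Xi>0$, with constants depending on $C_0$,
\[
\int_{\Omega_T}\#\{(v,v')\in\Pi(g):\Ht_g(\ku_v\cap\ku_{v'})\geq\Xi\}\dd\mu\lesssim\frac{(\log T)^C}{r^j\,\Xi}.
\]
\item If $j=0$, then $\int_\Omega\#\Pi(g)\dd\mu\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a pair $o=(v,v')$ in the orbit and put $W=\ku_v\cap\ku_{v'}$. Its stabilizer $\bD=\bP_v\cap\bP_{v'}$ is connected, and $\bD\bU_v$ is a parabolic $\Q$-subgroup \cite[\S4]{BT}. The orbit $\bO=\bG/\bD\subseteq\bX^2$ has dimension $n=2d-j$. Put $\partial\bO=\overline\bO\smallsetminus\bO$.

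\smallskip
\emph{Step 1: an adelic integral.}
Let $K_f=\prod_pK_p$. Strong approximation gives $\Omega=K_f\backslash\bG(\A)/\bG(\Q)$. For $g\in\bG(\A)$ and a non-zero rational vector $\xi$, put $\|g\xi\|_\A=\prod_{p\leq\infty}\|g_p\xi\|_p$. This extends $\|g\hat v\|$ and $\Ht_g$ to adelic $g$. After unfolding, each integral in the lemma is a constant times the measure of a subset of $\bG(\A)/\bD(\Q)$. This subset is defined by
\begin{equation}\label{eq:conditions}
g_\infty o\in B(r)^2,\qquad\|g\hat v\|_\A<T,\qquad\|g\hat v'\|_\A<T,
\end{equation}
and, in case (1), also by $\Ht_g(W)\geq\Xi$ and $K_fg\bG(\Q)\in\Omega_T$.

At each place $p\leq\infty$, give $T_x\bX=\kg/\kp_x$ the quotient norm. Let $\nu_p$ be the induced $n$-dimensional volume on $\bO(\Q_p)\subseteq\bX(\Q_p)^2$, as in the construction of Tamagawa measures \cite{Pe95}. Fix a rational generator $\omega$ of $\bigwedge^nT_o\bO$, and put $J_p(g)=\|g\omega\|_p$ and $J=\prod_pJ_p$. By the change of variables formula, Haar measure on $\bG(\Q_p)$ is a constant times $J_p^{-1}$ times the product of $\nu_p$ and left Haar measure along the cosets of $\bD(\Q_p)$. Hence, for $\varphi\geq0$,
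\begin{equation}\label{eq:adelic}
\int_{\bG(\A)/\bD(\Q)}\varphi=c\int_{\bG(\A)o}\ \int_{\bD(\A)/\bD(\Q)}\frac{\varphi(gz)}{J(gz)}\dd z\dd\nu(go).
\end{equation}
Here $\mathrm{d}z$ is left Haar measure and $\nu=\nu_\infty\prod_{p<\infty}\nu_p/\nu_p(K_po)$.

To compute $J$, use the exact sequence
\[
0\to T_{(x,x')}\bO\to\kg/\kp_x\oplus\kg/\kp_{x'}\to\kg/(\kp_x+\kp_{x'})\to0.
\]
The norm induced on the last term is the quotient norm from $\kg$, up to a factor $\sqrt2$ at the real place. The Killing form identifies the duals of the three quotients with $\ku_x$, $\ku_{x'}$ and $\ku_x\cap\ku_{x'}$. Taking determinants and using \eqref{eq:covol}, we get
\begin{equation}\label{eq:J}
J(g)^{-1}\asymp\frac{\Ht_g(\ku_v)\Ht_g(\ku_{v'})}{\Ht_g(W)}\asymp\frac{(\|g\hat v\|_\A\|g\hat v'\|_\A)^{\beta d}}{\Ht_g(W)}.
\end{equation}
Finally, let $\theta_1,\dots,\theta_k$ be a basis of $X^*(\bD)_\Q\otimes\Q$. By Borel's finiteness theorem \cite[\S5]{Bo63}, the map $z\mapsto(\log|\theta_l(z)|_\A)_l$ sends the measure on $\bD(\A)/\bD(\Q)$ to a finite multiple of Lebesgue measure on $\R^k$.

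\smallskip
\emph{Step 2: local volumes.}
Work in the standard affine charts of $\mathbb{P}(V_\chi)^2$. Our tangent norms are comparable to those of the charts, and equal to them for almost all $p$. At each point of $\bO$, some projection to $n$ coordinates has Jacobian $\gtrsim1$. By B\'ezout's theorem, a fiber of this projection contains a bounded number of such points. It follows that
\begin{equation}\label{eq:real}
\nu_\infty(\bO(\R)\cap B(r)^2)\lesssim r^n.
\end{equation}
In the same way, every $\nu_p$ is finite, and each residue class modulo $p$ has measure $O(p^{-n})$ uniformly in $p$ (compare \cite{Oe}).

For almost all $p$, Lang's theorem and Hensel's lemma show that $K_po$ is the set of points of $\bO(\Q_p)$ whose reduction lies outside $\partial\bO$. Its measure is $\#\bO(\mathbb{F}_p)p^{-n}\asymp1$. Since $\partial\bO$ has $O(p^{\dim\partial\bO})$ points modulo $p$, we obtain for all $p$
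\begin{equation}\label{eq:padic}
\nu_p(\bO(\Q_p))/\nu_p(K_po)\leq1+Cp^{\dim\partial\bO-n}\leq1+C/p.
\end{equation}

\smallskip
\emph{Step 3: proof of (1).}
The groups $\bD$ and $\bD\bU_v$ have the same characters, and the latter is parabolic. We can therefore choose each $\theta_l$ to be the character by which $\bD$ acts on a rational highest weight vector $\xi_l$ in a representation of $\bG$.

Suppose that $g$ satisfies the conditions of case (1). Write $g=k_fg'\gamma$ with $k_f\in K_f$, $\gamma\in\bG(\Q)$, and $g'\in G$ of norm at most $T^{C_0}$. By \eqref{eq:conditions}, the rational point $\gamma o$ has height $T^{O(1)}$. This has two consequences.

First, $[\gamma\xi_l]$ is the image of $\gamma o$ under a fixed morphism from $\bO$ to a projective space. It thus has height $T^{O(1)}$, and so $|\log\|g\xi_l\|_\A|\lesssim\log T$. Since $\|gz\xi_l\|_\A=|\theta_l(z)|_\A\|g\xi_l\|_\A$, the inner integral in \eqref{eq:adelic} runs over a set of measure $O((\log T)^k)$. On that set $J^{-1}\lesssim T^{2\beta d}/\Xi$ by \eqref{eq:J}.

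Second, one of the finitely many equations of $\partial\bO$ takes a non-zero integer value of size $T^{O(1)}$ at primitive coordinates of $\gamma o$. Hence $g_po\in K_po$ for all $p>T^C$. By \eqref{eq:real} and \eqref{eq:padic}, the outer integral runs over a set of measure
\[
\lesssim r^n\prod_{p\leq T^C}(1+C/p)\lesssim r^{2d-j}(\log T)^{O(1)}.
\]
Since $rT^\beta=1$, this proves (1).

\smallskip
\emph{Step 4: proof of (2) when $\bP_v$ and $\bP_{v'}$ are not opposite.}
Now $\bO$ is open in $\bX^2$. Let $\chi_1,\chi_2$ be the characters by which $\bD$ acts on $\hat v,\hat v'$. The group $\bD$ contains a maximal $\Q$-split torus of $\bG$, on which $\chi_1$ and $\chi_2$ are conjugate under the Weyl group. They could be proportional only if $\chi_2=\pm\chi_1$, that is, if the parabolic subgroups were equal or opposite. So they are independent.

As $\bG$ is semisimple, $X^*(\bD)_\Q$ injects into $\Pic\bO$. The restriction map $\Pic(\bX^2)\to\Pic\bO$ is onto, and $\Pic(\bX^2)$ has rank two. Hence $X^*(\bD)_\Q$ has rank two, and the restriction map is injective modulo torsion. In particular $\partial\bO$ contains no divisor, and the product of the first bounds in \eqref{eq:padic} converges.

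Taking $\theta_l=\chi_l$, we see from \eqref{eq:conditions} and \eqref{eq:J} that the inner integral in \eqref{eq:adelic} is
\[
\lesssim\Big(\int_0^Ty^{\beta d}\frac{\mathrm{d}y}{y}\Big)^2\lesssim T^{2\beta d}.
\]
The outer integral runs over a set of measure $O(r^{2d})$. This gives (2).

\smallskip
\emph{Step 5: proof of (2) when $\bP_v$ and $\bP_{v'}$ are opposite.}
The group $U$ acts simply transitively on the points of $X$ opposite to $x_0$. Fix $\xi_0\in\cV$ above one of them, and use the coordinates $(u,t)\mapsto t\,u\xi_0$ on the part of $\cV$ above this open set. By $U$-invariance and homogeneity, $\vol$ is a constant times $\mathrm{d}u\,t^{\beta d}\mathrm{d}t/t$ there.

Fix $i$ and consider the points $g_i^{-1}\hat v''$, $v''\in\bX(\Q)$, in this part of $\cV$. Each $(\Gamma_i\cap U)$-orbit of them has a representative with bounded $u$-coordinate. By \eqref{eq:upper}, there are thus $O(R^{\beta d})$ orbits with $t<R$, for every $R>0$. For a set $\cB'=\{(u,t):t<R(u)\}$, the average over $u'\in U/(\Gamma_i\cap U)$ of the number of these points in $u'^{-1}\cB'$ is therefore
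\[
c\int_U\#\{\text{orbits with }t<R(u)\}\dd u\lesssim\int_UR(u)^{\beta d}\dd u\asymp\vol\cB'.
\]
Every $G$-translate of $\cB(r,T)$ has this form in our coordinates, because it is stable under scalar contractions. Apply \eqref{eq:unfold} to the first point of the pair, and the last bound to $\cB'=(ka_ym)^{-1}\cB(r,T)$. We get $\int\#\Pi\dd\mu\lesssim V(r,T)^2\lesssim1$.
\end{proof}

\subsection{The non-symmetric case}
Suppose that $\bX$ is not symmetric. Take $f$ from Lemma~\ref{lem:richardson} and $\eta$ from Lemma~\ref{lem:short}(2). Let $\theta>0$ be small and $C_0$ large. Call a point $v$ with $g\hat v\in\cB(r,T)$ \emph{bad} if $g\Gamma\notin\Omega_T$, or if there are $v'\neq v$ with $g\hat v'\in\cB(r,T)$ and a vector
\[
Z\in\Ad(g)(\ku_v\cap\ku_{v'}\cap\kg_\Z),\qquad0<\|Z\|\leq T^{\beta+\theta}.
\]
Write $S_{r,T}=S_{\mathrm{bad}}+S_{\mathrm{good}}$ accordingly.

We bound the mean of $S_{\mathrm{bad}}$ by \eqref{eq:unfold}, in which only $kx_0\in B(r)$ and $y\lesssim T$ occur. The range $y<T^{1-\theta}$ contributes $O(T^{-\theta\beta d})$. The range $\|m\|>T$ contributes $O(T^{-c})$ by \eqref{eq:cusp}.

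In the remaining range $g\Gamma\in\Omega_T$, so a bad point comes with $v'$ and $Z$ as above. Put $Z'=y^{-\beta}\Ad(k)^{-1}Z$ and $x=k^{-1}gv'$. Then
\[
Z'\in\Lambda_i(y)\cap\ku_x,\qquad\|Z'\|\leq T^{\theta(1+\beta)},\qquad d(x_0,x)<2r.
\]
Distinct points of $\bX_1(F)$ have distinct images in $X_\iota$. So Lemma~\ref{lem:richardson} applies and gives $|f(Z'_\iota)|\lesssim T^{-\beta+e\theta(1+\beta)}$. For small $\theta$ and large $T$, we conclude that $\|Z'\|\leq y^\eta$ and $|f(Z'_\iota)|\leq y^{-\beta/2}$. By Lemma~\ref{lem:short}(2), this has probability $O(y^{-\eta})$. Altogether, $\int S_{\mathrm{bad}}\dd\mu\lesssim T^{-\eta'}$ for some $\eta'>0$.

Next we bound the mean of $S_{\mathrm{good}}^2$, which counts pairs of good points. The diagonal contributes at most $V(r,T)\lesssim1$. Pairs with $j=0$ contribute $O(1)$ by Lemma~\ref{lem:pairs}(2). For distinct good points with $j\geq1$, Minkowski's first theorem gives $\Ht_g(\ku_v\cap\ku_{v'})\gtrsim T^{j(\beta+\theta)}$. By Lemma~\ref{lem:pairs}(1), such pairs contribute $O((\log T)^CT^{-\theta})$. Hence $\int S_{\mathrm{good}}^2\dd\mu\lesssim1$. Since
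\[
(S_{r,T}-N)_+\leq S_{\mathrm{bad}}+S_{\mathrm{good}}^2/N,
\]
the proof of Proposition~\ref{prop:clusters} is complete. \qed

\begin{corollary}\label{cor:clusters}
There is $C_1$ such that, for $0<r\leq1$, $T,N\geq1$ and $V=V(r,T)$,
\[
\int_\Omega\big(S_{r,T}-C_1N(1+V)\big)_+\dd\mu\lesssim(N^{-\eta}+T^{-\eta})\,V.
\]
\end{corollary}

\begin{proof}
Put $r_0=T^{-\beta}$. If $r\leq r_0$, then $B(r_0)$ contains $n\gtrsim1/V$ disjoint balls of radius $r$. The corresponding counts $S_1,\dots,S_n$ are $K$-translates of $S_{r,T}$, and $\sum_l(S_l-N)_+\leq(S_{r_0,T}-N)_+$.

If $r>r_0$, then $B(r)$ is covered by $n\lesssim V$ balls of radius $r_0$. The corresponding counts $S_l$ are $K$-translates of $S_{r_0,T}$, and $(S_{r,T}-nN)_+\leq\sum_l(S_l-N)_+$. In both cases, integrate and apply Proposition~\ref{prop:clusters}.
\end{proof}

\section{From mixing to counting}\label{sec:mixing}

\subsection{Almost invariance}
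Put $b_r=\exp(-\frac12(\log r)Z_0)$, so that $\Ad(b_r)Z_\pm=r^{\mp1}Z_\pm$.

\begin{lemma}\label{lem:invariance}
Let $0<r\leq1$ and $\cB=\cB(r,T)$. For $q$ in the $\delta$-ball of $\SL_2(\R)$,
\[
\vol(b_rqb_r^{-1}\cB\,\triangle\,\cB)\lesssim\delta\vol\cB.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Then $b_rqb_r^{-1}=\exp(Y)$, where $Y$ is a combination of $r^{-1}Z_+$, $Z_0$ and $rZ_-$ with coefficients $O(\delta)$.

The vector field of $Z_0$ on $X$ vanishes at $x_0$. That of $Z_+$ vanishes there to second order, since $Z_+\in\kp$ and $[Z_+,\kg]\subseteq\kp$. So the field of $Y$ has length $O(\delta r)$ on $B(2r)$.

Along the flow of $Z\in\kg$, the derivative of $\log\|\xi\|$ is $\langle Z\xi,\xi\rangle/\|\xi\|^2$. This is a smooth function on $X$, and for $Z=Z_+$ it vanishes at $x_0$. For $Z=Y$ it is therefore $O(\delta)$ on $B(2r)$.

It follows that $\exp(Y)\cB\subseteq\cB((1+C\delta)r,(1+C\delta)T)$. We conclude by \eqref{eq:BG} and the invariance of $\vol$.
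\end{proof}

For a given $\delta$, define $A_r\phi=b_r\cdot(\omega_\delta*(b_r^{-1}\cdot\phi))$. This operator fixes constants and does not increase $L^1$ norms. Consider a box with $T\geq\delta^{-1}$ and $V=V(r,T)\leq\delta^{-1}$. Let $\phi_{r,T}$ be the function $\min(S_{r,T},2C_1\delta^{-2})$ minus its mean. Corollary~\ref{cor:clusters} with $N=\delta^{-1}$, Lemma~\ref{lem:invariance} and \eqref{eq:mean} give
\begin{equation}\label{eq:approx}
\|S_{r,T}-V-A_r\phi_{r,T}\|_1\lesssim\delta^\eta V,\qquad\|\phi_{r,T}\|_2^2\lesssim\delta^{-2}V.
\end{equation}

\subsection{Counting in boxes}

\begin{lemma}\label{lem:box}
There is $\eta>0$ such that $\|S_{r,T}-V\|_1\lesssim V^{1-\eta}$ for all $0<r\leq1$ and $T>0$, where $V=V(r,T)$.
\end{lemma}

\begin{proof}
We may assume that $V$ is large. Put $r_0=T^{-\beta}$, $\cB_0=\cB(r_0,T)$ and $V_0=\vol\cB_0\asymp1$. Let $\delta=V^{-\theta}$ with $\theta>0$ small. Since $V\asymp(r/r_0)^d\leq T^{\beta d}$, we have $T\geq\delta^{-1}$ and $r_0\leq\delta r$.

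Let $n_t=\exp(tZ_-)$, and let $\cM$ be the average of the translations by $n_t$ over $0\leq t\leq\delta r$. As $b_{r_0}^{-1}n_tb_{r_0}=n_{t/r_0}$, expanding the square and using \eqref{eq:mixing} and \eqref{eq:approx} gives
\[
\|\cM A_{r_0}\phi_{r_0,T}\|_2^2\lesssim\delta^{-D-2}(\delta r/r_0)^{-c}\lesssim\delta^2,
\]
provided $\theta$ is small. By \eqref{eq:approx} again,
\begin{equation}\label{eq:segment}
\|\cM S_{r_0,T}-V_0\|_1\lesssim\delta^\eta.
\end{equation}

Now define a function on $\cV$ by
\[
\Phi=\frac1{\sigma(B(r_0))}\int_{\{k\in K:\,kx_0\in B(r)\}}k\cdot\cM\one_{\cB_0}\dd k.
\]
It is $V/V_0$ times an average of translates of $\cM\one_{\cB_0}$. So $\int\Phi\dd\!\vol=V$, and \eqref{eq:segment} gives $\|\widehat\Phi-V\|_1\lesssim\delta^\eta V$.

It remains to compare $\Phi$ with $\one_{\cB(r,T)}$. For $0\leq t\leq\delta r$, the element $n_t$ moves points of $X$ by $O(\delta r)$, and it distorts $\sigma$ and the norm by factors $1+O(\delta)$. Let $(x,y)\in\cB((1-C\delta)r,(1-C\delta)T)$, with $C$ large. If $k^{-1}x\in n_tB(r_0)$, then $kx_0\in B(r)$ and $(x,y)\in kn_t\cB_0$. The set of such $k$ has measure $\sigma(n_tB(r_0))$. Hence $\Phi(x,y)\geq1-O(\delta)$. Since $\Phi\geq0$ has the same integral as $\one_{\cB(r,T)}$,
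\[
\|\Phi-\one_{\cB(r,T)}\|_1=2\|(\one_{\cB(r,T)}-\Phi)_+\|_1\lesssim\delta V.
\]
By \eqref{eq:mean}, we obtain $\|S_{r,T}-V\|_1\lesssim\delta^\eta V=V^{1-\theta\eta}$.
\end{proof}

\begin{lemma}\label{lem:lacunary}
There is $\eta>0$ with the following property. Let $r_l\in(0,1]$ satisfy $r_{l+1}\leq r_l/2$ for $l\geq0$. Let $T_l\geq0$ be arbitrary, and put $V_l=V(r_l,T_l)$. If $V\geq1$ and $\sum_lV_l\leq V$, then
\[
\Big\|\sum_l(S_{r_l,T_l}-V_l)\Big\|_1\lesssim V^{1-\eta}.
\]
\end{lemma}

\begin{proof}
The series converges in $L^1$, so we may assume that it is finite. Let $\delta=V^{-\theta}$. By Lemma~\ref{lem:box}, the indices with $V_l>\delta^{-1}$ contribute $O(\delta^\eta V)$. The indices with $T_l<\delta^{-1}$ contribute at most twice the sum of their volumes, which is $\lesssim\delta^{-\beta d}\sum_lr_l^d\lesssim\delta^{-\beta d}$.

For the remaining indices, \eqref{eq:approx} lets us replace $S_{r_l,T_l}-V_l$ by $A_{r_l}\phi_{r_l,T_l}$, at a total cost of $O(\delta^\eta V)$. Applying \eqref{eq:mixing} with $q=b_{r_{l'}}^{-1}b_{r_l}$, we get
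\[
\Big\|\sum_lA_{r_l}\phi_{r_l,T_l}\Big\|_2^2\lesssim\delta^{-D-2}\sum_{l,l'}2^{-c|l-l'|/2}(V_lV_{l'})^{1/2}\lesssim\delta^{-D-2}V.
\]
The total is $O(\delta^\eta V+\delta^{-\beta d}+\delta^{-1-D/2}V^{1/2})$. Take $\theta$ small.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counting}}
Write $\cE=\cE_\psi(T)$. If $V<1$, the claim follows from \eqref{eq:mean}, so let $V\geq1$. For an integer $n\geq1$ and $l\geq0$, put
\[
r_l=2^{-l/n},\qquad T_l=\sup\big(\{0\}\cup\{y\in(0,T):\psi(y)\geq r_l\}\big).
\]
Since $\psi$ is non-increasing, $\cB(r_l,T_l)\subseteq\cE$. Consider the staircase
\[
\cE'=\bigsqcup_{l\geq0}\big(\cB(r_l,T_l)\smallsetminus\cB(r_{l+1},T_l)\big)\subseteq\cE.
\]
Up to a null set, it contains $\cE_{2^{-1/n}\psi}(T)$. By \eqref{eq:BG}, $\vol(\cE\smallsetminus\cE')\lesssim V/n$.

Let $l$ run over one residue class modulo $n$. The sets $\cB(r_l,T_l)\smallsetminus\cB(r_l/2,T_l)$ are then disjoint subsets of $\cE$. Apart from $O(1)$ indices, each has volume at least $V(r_l,T_l)/3$. For the exceptional indices, $V(r_l,T_l)\leq V$. So the volumes $V(r_l,T_l)$ in this class add up to $O(V)$.

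Thus $\one_{\cE'}$ is a signed sum of $2n$ series, and Lemma~\ref{lem:lacunary} applies to each with $O(V)$ in place of $V$. Hence
\[
\|\widehat{\one}_\cE-V\|_1\lesssim nV^{1-\eta}+V/n.
\]
Taking $n=\lceil V^{\eta/2}\rceil$ proves the proposition, and with it Theorem~\ref{thm:A}. \qed

\section{Proof of Theorem~\ref{thm:B}}

We show that a positive proportion of the mean comes from rational points that are almost never solutions.

Let $k\geq2$ be the rank, and let $\pi_i:\bX\to\mathbf{Y}_i$, $1\leq i\leq k$, be the projections to the quotients of rank one. Let $H_i(v)\geq1$ be a height of $\pi_i(v)$. There are positive numbers $l_i$ and $a_i$ such that $H\asymp\prod_iH_i^{l_i}$ and such that $\prod_iH_i^{a_i}$ is an anticanonical height. By Franke, Manin and Tschinkel \cite[\S2]{FMT}, the series below converges when $s_i>a_i$ for all $i$, and
\begin{equation}\label{eq:FMT}
\sum_{v\in\bX(\Q)}\prod_iH_i(v)^{-s_i}\asymp\prod_i(s_i-a_i)^{-1}
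\end{equation}
as $(s_i)\to(a_i)$ within this region.

Put $s_0=\max_ia_i/l_i$. The series $\sum H^{-s}$ converges for $s>s_0$, and it diverges at $s_0$. To see the divergence, let $j$ attain the maximum, and consider the fiber through $x_0$ of $(\pi_i)_{i\neq j}$. It is a flag variety of rank one, on which $H^{s_0}$ is comparable to an anticanonical height; now apply \eqref{eq:FMT} to this fiber. Since $\overline\cN(T)\asymp\sum_{H(v)<T}H(v)^{-\tau d}$, the mean is unbounded exactly when $\tau d\leq s_0$.

Choose $i$ with $a_i/l_i$ minimal. For $\epsilon>0$, let $\cR=\{v:H_i(v)\leq H(v)^\epsilon\}$. By the Borel--Cantelli lemma on $Y_i$, there is $C$ such that almost every $x$ satisfies $d(\pi_ix,\pi_iv)\gtrsim_xH_i(v)^{-C}$ for all $v$. As $\pi_i$ is Lipschitz, a solution $v\in\cR$ of $d(x,v)<H(v)^{-\tau}$ has $H(v)^{-C\epsilon}\lesssim_xH(v)^{-\tau}$. Fix $\epsilon<\tau/C$. Then almost every $x$ has only finitely many solutions in $\cR$.

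We claim that, for all small $s>0$,
\begin{equation}\label{eq:density}
\sum_{v\in\cR}H(v)^{-s_0-s}\gtrsim_\epsilon\sum_{v\in\bX(\Q)}H(v)^{-s_0-s}.
\end{equation}
Suppose first that $a_i/l_i<s_0$. For small $c>0$,
\[
\sum_{v\notin\cR}H^{-s_0}\leq\sum_vH^{-s_0-\epsilon c}H_i^c<\infty,
\]
and the claim follows because the full series diverges at $s_0$.

Otherwise all the ratios $a_j/l_j$ equal $s_0$. For any $R\geq1$ we have $\one_\cR\geq H_i^{-Rs}-H^{-\epsilon Rs}$. By \eqref{eq:FMT}, when $s$ is small in terms of $R$, the left side of \eqref{eq:density} is at least
\[
s^{-k}\big(c_1R^{-1}-c_2(1+\epsilon R)^{-k}\big),
\]
with $c_1,c_2>0$ independent of $R$. Since $k\geq2$, the bracket is positive for large $R$. The right side of \eqref{eq:density} is $\asymp s^{-k}$, so the claim holds.

Put $s_1=s_0-\tau d\geq0$. Let $\zeta(x,s)$ be the sum of $H(v)^{-s_1-s}$ over the solutions of $d(x,v)<H(v)^{-\tau}$. Its mean $\overline\zeta(s)\asymp\sum_vH(v)^{-s_0-s}$ tends to infinity as $s\to0$. Partial summation therefore gives
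\[
\liminf_{T\to\infty}\frac{\cN_\psi(x,T)}{\overline\cN(T)}\leq\liminf_{s\to0}\frac{\zeta(x,s)}{\overline\zeta(s)}.
\]
For almost every $x$, the right side is unchanged if we remove the terms $v\in\cR$ from $\zeta(x,s)$. By \eqref{eq:density}, the remaining sum has mean at most $(1-c)\overline\zeta(s)$ for some $c>0$. Fatou's lemma completes the proof. \qed

\section{Applications}

For $\psi(y)=cy^{-\beta}$ we have $\Psi(T)=c_Xc^d\log T+O_c(1)$. To deduce Theorem~\ref{thm:examples} from Theorem~\ref{thm:A}, it remains to identify the height and to compute $\beta$.

\subsection{Isotropic Grassmannians}
Let $\bG=\mathrm{Sp}_{2n}$, and let $\bP$ be the stabilizer of a rational isotropic $\ell$-plane $x_0$. The Pl\"ucker height corresponds to $\chi=\det(\cdot|_{x_0})$, and its norm is invariant under $K=\mathrm{U}(n)$. The two layers of $\ku$ are $\operatorname{Hom}(x_0^\perp/x_0,x_0)$ and $\Sym^2x_0$. Hence $d=2\ell(n-\ell)+\ell(\ell+1)/2$ and $\det\ku=\chi^{2n-2\ell}\chi^{\ell+1}$. This gives $\beta d=2n-\ell+1$.

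\subsection{Gaussian rationals on spheres}
Let $\bG=\mathrm{SU}(n,1)$ be the group of the form $|p|^2-|q|^2$ over $\Q(i)$, and let $\bP$ be the stabilizer of an isotropic line. Then $X$ is the unit sphere of $\C^n$, and the round metric is $K$-invariant.

Embed $X$ in the projective space of Hermitian matrices by sending $\xi=(p,q)$ to $\xi\xi^*$. If $\xi$ is primitive over $\Z[i]$, then $\xi\xi^*$ is a primitive integral Hermitian matrix, of Frobenius norm $2|q|^2$. So $H(p/q)=2|q|^2$. The layers of $\ku$ have dimensions $2n-2$ and $1$, and $\chi$ is the character of the second layer. Hence $d=2n-1$ and $\det\ku=\chi^n$. This gives $\beta=n/(2n-1)$, which is the exponent $2n/(2n-1)$ in terms of $|q|$.

\end{document}
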